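\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hs}{H^2_{0,\#}(\Omega)}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of convergence of the quasi-reversibility method for a multi-frequency inverse source problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen, Li and Klibanov reduced an inverse source problem for the Helmholtz equation to an over-determined elliptic system and proved a convergence rate for its quasi-reversibility solutions. A short self-contained proof of their theorem is given. The underlying Carleman estimate is obtained, for general $C^1$ coefficients and with Neumann data on one face only, by computing the divergence of one explicit vector field. The operator is never squared, and no second multiplier is needed to recover the gradient. The rate obtained is linear in the noise level and implies the original square root rate. A dependence on the exact data, which the original statement omits, is made explicit and is shown to be necessary.
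\end{abstract}

\section{Introduction and the setting of the problem}
\label{sec 1}

The purpose of this paper is to give a simpler proof of the convergence theorem of Nguyen, Li and Klibanov \cite[Theorem 5.1]{NLK}. Nearly all the difficulty of that theorem lies in a Carleman estimate \cite[Theorem 4.1]{NLK}, which we also prove in full.

Write $\xx=(x_1,\dots,x_{n-1},z)$, with $x_n=z$, and let $e_n$ be the last coordinate vector. Put $\Omega=(-R,R)^n$, where $R\geq1$. Denote by $\Gamma_+$ the face $\{z=R\}$ of this cube and by $\nu$ the outward unit normal. The real symmetric matrix $A=(a_{ij})$ has entries in $C^1(\overline\Omega)$ and is subject to two conditions.
\begin{enumerate}
\item For some $0<\mu_1\leq\mu_2$,
\begin{equation}
\mu_1|\xi|^2\leq A(\xx)\xi\cdot\xi\leq\mu_2|\xi|^2,\quad \xx\in\overline\Omega,\ \xi\in\mathbb{R}^n. \label{elliptic}
\end{equation}
\item For $i=1,\dots,n-1$,
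\begin{equation}
a_{in}=0\quad\mbox{on the faces }\{x_i=\pm R\}. \label{lateral}
\end{equation}
\end{enumerate}
Given $b_j,c\in C(\overline\Omega)$ and a refractive index $\mathbf{n}\in C(\overline\Omega)$, set
\[
L_0u=\sum_{i,j=1}^na_{ij}u_{x_ix_j},\qquad Lu=L_0u+\sum_{j=1}^nb_ju_{x_j}+cu.
\]
Our proofs use no other assumption on the coefficients. In the inverse problem of \cite{NLK}, the coefficients extend continuously to $\mathbb{R}^n$, with $L=\Delta$ and $\mathbf{n}=1$ outside $\Omega$, so that \eqref{lateral} holds automatically. That problem is as follows.

\begin{problem}[Inverse source problem]
\label{ISP}
Let $0<\underline k<\overline k$, and let $g$ be a known function without zeros on $[\underline k,\overline k]$. Let $u(\xx,k)$ be the outgoing solution of
\[
Lu+k^2\mathbf{n}^2u=g(k)f(\xx),\quad\xx\in\mathbb{R}^n.
\]
Find $f$ in $\Omega$ from $u|_{\partial\Omega}$ and $\partial_zu|_{\Gamma_+}$, both known for $\underline k<k<\overline k$.
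\end{problem}

In \cite{NLK}, Problem \ref{ISP} is approximated by an elliptic system, which is solved by the quasi-reversibility method (QRM) of Latt\`es and Lions \cite{LattesLions}. The main theorem there bounds the $H^1$ error by a multiple of $\sqrt\delta$, where $\delta$ is the noise level. For related functionals, the rate $\delta$ was obtained later by Nguyen \cite[Theorem 4.1]{Nguyen} and by Le and Nguyen \cite{LeNguyen}. We borrow two devices from these works: the Carleman parameter is kept fixed, and the minimizer is compared with the exact solution corrected by the error in the data. Both works take the Carleman estimate as an input, so they leave the long part of the argument as it was.

The proof of the Carleman estimate in \cite{NLK} follows the classical scheme. The conjugated operator is split into parts and squared, and the cross terms are integrated by parts. This leaves a gradient term of the wrong sign, which is then compensated by a second identity, obtained by multiplying the equation by the solution. The scheme remains in current use, see e.g. \cite[Appendix A]{LuWang}. Baldassari and Vessella \cite{BV} streamlined it by means of the Rellich identity \cite{Rellich}. They treat general pseudoconvex weights and compactly supported functions, and they retain both the squaring and the second multiplier.

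The closest precedent for our argument is the energy method for resolvent estimates of Cardoso and Vodev \cite{CV}, in the form given by Datchev \cite[Lemma 2.2]{Datchev}. Instead of squaring the operator, one differentiates an energy of the conjugated function, multiplied by an auxiliary weight. In \cite{Datchev} the principal part is the Laplacian, the auxiliary weight increases with the radius $r$, and the tangential derivatives get a good sign from the factor $r^{-2}$ in polar coordinates. No such factor is available for the planes $z=\mathrm{const}$ and a variable matrix $A$. What we add is the observation that the \emph{decreasing} weight $1/\varphi'$, where $\varphi$ is the Carleman phase, produces the gradient term and the zero order term together, both with the right sign.

Thus the proof has three parts:
\begin{enumerate}
\item One divergence identity, which gives the Carleman estimate.
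\item One fixed phase, which turns it into an estimate without weights.
\item One competitor for the minimizer, which gives the convergence rate.
\end{enumerate}
We use only Gauss' formula, traces of Sobolev functions and the projection theorem in Hilbert spaces. One correction to \cite[Theorem 5.1]{NLK} is unavoidable: either its constant or its threshold for $\delta$ has to depend on the size of the exact data. We prove both versions, and Remark \ref{rem necessary} shows that the statement fails without this dependence.

Sections \ref{sec 2} and \ref{sec 3} recall the system and the QRM. The Carleman estimate is proved in Section \ref{sec 4}, and the convergence theorem in Section \ref{sec 5}.

\section{The elliptic system for Problem \ref{ISP}}
\label{sec 2}

Let $k_0=(\underline k+\overline k)/2$. Following \cite{Klibanov}, let $\Psi_1,\Psi_2,\dots$ be the Gram--Schmidt orthonormalization in $L^2(\underline k,\overline k)$ of the functions $(k-k_0)^{m-1}e^{k-k_0}$, $m\geq1$. For a fixed $N\geq1$, put
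\[
D_N=\Big(\int_{\underline k}^{\overline k}\Psi_m\Psi_r'\,dk\Big)_{m,r=1}^N,\qquad
S_N=\Big(\int_{\underline k}^{\overline k}\Psi_m\,(k^2\Psi_r)'\,dk\Big)_{m,r=1}^N.
\]
Since $\Psi_r'-\Psi_r$ lies in the span of $\Psi_1,\dots,\Psi_{r-1}$, the matrix $D_N$ is triangular with unit diagonal, hence invertible.

The function $w=u/g$ satisfies $Lw_k+\mathbf{n}^2(k^2w)_k=0$, an equation free of $f$. The approximate model of \cite{NLK} replaces $w$ by $\sum_{m\leq N}v_m(\xx)\Psi_m(k)$ and tests this equation against $\Psi_1,\dots,\Psi_N$. For $V=(v_1,\dots,v_N)^T$ the result is
\begin{gather}
\LL V:=LV+\mathbf{n}^2D_N^{-1}S_NV=0\quad\mbox{in }\Omega, \label{system}\\
V|_{\partial\Omega}=\widetilde F,\qquad\partial_\nu V|_{\Gamma_+}=\widetilde G, \label{data}
\end{gather}
where $\widetilde F$ and $\widetilde G$ consist of the first $N$ Fourier coefficients of the corresponding traces of $w$. As in \cite{NLK}, the convergence theorem concerns this system, with $N$ fixed.

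From now on, $C$ and $M$ denote positive constants that depend only on
\begin{equation}
\mu_1,\ \mu_2,\ n,\ R,\ \max_{i,j}\|a_{ij}\|_{C^1(\overline\Omega)},\ \max_j\|b_j\|_{C(\overline\Omega)},\ \|c\|_{C(\overline\Omega)},\ \|\mathbf{n}\|_{C(\overline\Omega)},\ \underline k,\ \overline k,\ N. \label{list}
\end{equation}
The value of $C$ may change from line to line. The lower order terms enter only through the pointwise bound
\begin{equation}
|\LL W-L_0W|^2\leq M\big(|\nabla W|^2+|W|^2\big). \label{lower}
\end{equation}

\section{The quasi-reversibility solution}
\label{sec 3}

We use the same notation for spaces of scalar and of $\mathbb{C}^N$ valued functions. Let
\[
\Hs=\{W\in H^2(\Omega):\ W|_{\partial\Omega}=0,\ \partial_\nu W|_{\Gamma_+}=0\}.
\]
Suppose that some $\Phi\in H^2(\Omega)$ satisfies \eqref{data}. The set of all such functions is then $\Phi+\Hs$.

\begin{problem}[Minimization problem]
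For $\epsilon\in(0,1)$, find the minimizer on $\Phi+\Hs$ of
\[
J_\epsilon(V)=\|\LL V\|_{L^2(\Omega)}^2+\epsilon\|V\|_{H^2(\Omega)}^2.
\]
\end{problem}

The function $J_\epsilon^{1/2}$ is an equivalent Hilbert norm on $H^2(\Omega)$, and $\Phi+\Hs$ is a closed affine subspace. By the projection theorem there is exactly one minimizer, which we denote by $V_\epsilon$.

\section{A Carleman estimate from one vector field}
\label{sec 4}

\begin{theorem}[Carleman estimate]
\label{thm Carleman}
Assume \eqref{elliptic} and \eqref{lateral}. There is a number $\beta_0\geq1$, depending only on $\mu_1$, $\mu_2$, $n$ and $\max_{i,j}\|a_{ij}\|_{C^1(\overline\Omega)}$, with the following property. Let $\varphi=\varphi(z)\in C^2[-R,R]$, and suppose that the functions $s=\varphi'>0$ and $\beta=s'/s$ satisfy
\begin{equation}
\beta_0\leq\beta\leq s/2\quad\mbox{on }[-R,R]. \label{phase}
\end{equation}
Then, for all $u\in\Hs$,
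\begin{equation}
\int_\Omega\frac{e^{2\varphi}}{s}\big(|\nabla u|^2+s^2|u|^2\big)\,d\xx\leq\frac1{\mu_1^2}\int_\Omega\frac{e^{2\varphi}}{s^2}|L_0u|^2\,d\xx. \label{Carleman}
\end{equation}
\end{theorem}

\begin{proof}
We may take $u$ real. Dividing $A$ by $a_{nn}\geq\mu_1$ preserves \eqref{lateral}, and the ellipticity constants and $C^1$ norm of the new matrix are controlled by those of $A$. It is therefore enough to prove \eqref{Carleman}, without the factor $\mu_1^{-2}$, when $a_{nn}=1$. Put
\[
v=e^\varphi u,\qquad h=e^\varphi L_0u,\qquad\av=Ae_n,
\]
\[
y=\av\cdot\nabla v,\qquad q=A\nabla v\cdot\nabla v,\qquad E=q+s^2v^2.
\]
Differentiating $u=e^{-\varphi}v$ twice gives $h=L_0v-2sy+(s^2-s')v$, that is,
\begin{equation}
L_0v+s^2v=h+2sy+\beta sv. \label{conjugated}
\end{equation}
We apply Gauss' formula to the vector field
\[
U=\frac1s\big(2yA\nabla v-q\av\big)+sv^2\av.
\]
This is legitimate, since the components of $U$ are sums of products of two $H^1$ functions with $C^1$ coefficients.

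\vspace{4pt}\noindent
\textbf{Step 1.} \emph{The flux.} On each face $v=0$, and so $\nabla v=(\partial_\nu v)\nu$. Hence $y\,A\nabla v\cdot\nu=q\,\av\cdot\nu$ and $U\cdot\nu=s^{-1}q\,\av\cdot\nu$. On $\Gamma_+$ we have $q=0$. On the lateral faces $\av\cdot\nu=0$ by \eqref{lateral}. On the bottom face $\av\cdot\nu=-1$. Therefore
\begin{equation}
\int_\Omega\Div U\,d\xx\leq0. \label{flux}
\end{equation}

\vspace{4pt}\noindent
\textbf{Step 2.} \emph{The divergence.} We have
\[
\Div(2yA\nabla v-q\av)=2yL_0v+O(|\nabla v|^2),\qquad\Div(v^2\av)=2yv+O(v^2),
\]
where $O(\cdot)$ collects the terms in which a derivative falls on an entry of $A$. The first formula is the Rellich identity. It holds because $2\nabla y\cdot A\nabla v$ and $\nabla q\cdot\av$ have the same second order part, $2(D^2v\,\av)\cdot A\nabla v$.

The last components of the two fields are $2y^2-q$ and $v^2$. Since $(1/s)'=-\beta/s$ and $s'=\beta s$, the product rule and \eqref{conjugated} give
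\begin{align}
s\Div U&=2y(L_0v+s^2v)+\beta(E-2y^2)+\rho\notag\\
&=2hy+2\beta svy+(4s-2\beta)y^2+\beta E+\rho, \label{identity}
\end{align}
where $|\rho|\leq KE$. The constant $K\geq1$ depends only on the parameters named in the theorem, and in particular not on $\varphi$. Since $e^\varphi\nabla u=\nabla v-sve_n$, we can take it so large that also
\[
e^{2\varphi}\big(|\nabla u|^2+s^2u^2\big)\leq2|\nabla v|^2+3s^2v^2\leq KE.
\]
Set $\beta_0=4K$, and insert in \eqref{identity} the inequalities
\[
2hy\geq-sy^2-\frac{h^2}s,\qquad2\beta svy\geq-2\beta y^2-\frac\beta2s^2v^2\geq-2\beta y^2-\frac\beta2E.
\]
By \eqref{phase}, we obtain
\[
s\Div U+\frac{h^2}s\geq(3s-4\beta)y^2+\Big(\frac\beta2-K\Big)E\geq KE\geq e^{2\varphi}\big(|\nabla u|^2+s^2u^2\big).
\]
Divide by $s$, integrate over $\Omega$ and use \eqref{flux}.
\end{proof}

\begin{remark}
The last component of $U$ is $2y^2/s-q/s+sv^2$. The coefficients $-1/s$ of $q$ and $s$ of $v^2$ both increase with $z$, and their derivatives produce the term $\beta E$ in \eqref{identity}. This is why no second multiplier is needed. The price is the term $-2\beta y^2$, which is dominated by the term $4sy^2$ created by the conjugation.
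\end{remark}

\begin{corollary}
\label{cor stability}
For all $\mathbb{C}^N$ valued $W\in\Hs$,
\begin{equation}
\|W\|_{H^1(\Omega)}\leq C\|\LL W\|_{L^2(\Omega)}. \label{stability}
\end{equation}
\end{corollary}

\begin{proof}
Take the usual exponential phase $\varphi=\lambda\beta_0^{-1}e^{\beta_0(z+R)}$, with the fixed value $\lambda=\max\{2\beta_0,4M/\mu_1^2\}$. Then $\beta=\beta_0$ and $s\geq\lambda\geq1$, so \eqref{phase} holds. Apply \eqref{Carleman} to each component of $W$ and add. By \eqref{lower},
\[
\frac{|L_0W|^2}{\mu_1^2s^2}\leq\frac{2|\LL W|^2}{\mu_1^2s^2}+\frac1{2s}\big(|\nabla W|^2+|W|^2\big),
\]
and the last term is absorbed by the left side of \eqref{Carleman}. Since $s$ and $e^{2\varphi}$ lie between $1$ and $C$, estimate \eqref{stability} follows.
\end{proof}

Section \ref{sec 5} uses only \eqref{stability}. For completeness, we show that Theorem \ref{thm Carleman} also contains \cite[Theorem 4.1]{NLK}, and that one may take $\lambda_0=1$ there.

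\begin{corollary}
Let $b>R$ and $p\geq p_0:=1+\beta_0(b+R)$. There is $C_2>0$, depending only on $b$, $p$, $R$ and the parameters of Theorem \ref{thm Carleman}, such that for all $\lambda\geq1$ and $u\in\Hs$,
\[
\int_\Omega|L_0u|^2e^{2\lambda(z+b)^p}\,d\xx\geq C_2\lambda\int_\Omega\big(|\nabla u|^2+\lambda^2|u|^2\big)e^{2\lambda(z+b)^p}\,d\xx.
\]
\end{corollary}

\begin{proof}
For $\varphi=\lambda(z+b)^p$ we have $s=\lambda p(z+b)^{p-1}$ and $\beta=(p-1)/(z+b)$. Hence \eqref{phase} holds when $\lambda\geq\lambda_*:=\max\{1,2(b-R)^{-p}\}$. The ratio $s/\lambda$ is bounded above and below in terms of $b$, $p$ and $R$, so for these $\lambda$ it suffices to multiply \eqref{Carleman} by $\lambda^2$. For $1\leq\lambda\leq\lambda_*$ the weight lies between $1$ and $\exp[2\lambda_*(b+R)^p]$, and the claim follows from the case $\lambda=\lambda_*$ with a smaller $C_2$.
\end{proof}

\section{Convergence of the regularized solutions}
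\label{sec 5}

We adopt the noise model of \cite{NLK}. Let $V^*\in H^2(\Omega)$ solve \eqref{system}, \eqref{data} with noiseless data. Let $\Phi^*\in H^2(\Omega)$ be an extension of those data, so that $W^*=V^*-\Phi^*\in\Hs$. The extension $\Phi$ of the noisy data is assumed to satisfy
\begin{equation}
\|\Phi-\Phi^*\|_{H^2(\Omega)}\leq\delta. \label{noise}
\end{equation}

\begin{theorem}[Rate of convergence]
\label{thm main}
There is a constant $C$, depending only on the parameters \eqref{list}, such that for all $\delta,\epsilon\in(0,1)$,
\begin{equation}
\|V_\epsilon-V^*\|_{H^1(\Omega)}\leq C\big(\delta+\sqrt\epsilon\,\|V^*\|_{H^2(\Omega)}\big). \label{rate}
\end{equation}
In particular, for $\epsilon=\delta^2$ the estimate of \cite[Theorem 5.1]{NLK},
\begin{equation}
\|V_{\delta^2}-V^*\|_{H^1(\Omega)}\leq C_4\big(1+\|W^*\|_{H^2(\Omega)}\big)\sqrt\delta, \label{old rate}
\end{equation}
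holds with $C_4=2C$ whenever $\sqrt\delta\,\|\Phi^*\|_{H^2(\Omega)}\leq1$, and with $C_4=C(1+\|\Phi^*\|_{H^2(\Omega)})$ for all $\delta\in(0,1)$.
\end{theorem}

\begin{proof}
The function $Z=\Phi+W^*=V^*+(\Phi-\Phi^*)$ belongs to $\Phi+\Hs$. By \eqref{noise} and $\LL V^*=0$, we have $\|Z-V^*\|_{H^2}\leq\delta$ and $\|\LL Z\|_{L^2}\leq C\delta$. By minimality,
\[
\|\LL V_\epsilon\|_{L^2}\leq J_\epsilon(Z)^{1/2}\leq C\delta+\sqrt\epsilon\,\|Z\|_{H^2}.
\]
Corollary \ref{cor stability}, applied to $V_\epsilon-Z\in\Hs$, now gives
\[
\|V_\epsilon-V^*\|_{H^1}\leq\delta+C\big(\|\LL V_\epsilon\|_{L^2}+\|\LL Z\|_{L^2}\big)\leq C\big(\delta+\sqrt\epsilon\,\|Z\|_{H^2}\big).
\]
Since $\|Z\|_{H^2}\leq\|V^*\|_{H^2}+\delta$, this proves \eqref{rate}. For $\epsilon=\delta^2$, the right side of \eqref{rate} is at most
\[
C\delta\big(1+\|W^*\|_{H^2}+\|\Phi^*\|_{H^2}\big)\leq C\big(1+\sqrt\delta\,\|\Phi^*\|_{H^2}\big)\big(1+\|W^*\|_{H^2}\big)\sqrt\delta,
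\]
which yields both forms of \eqref{old rate}.
\end{proof}

\begin{remark}[The dependence on $\Phi^*$ is necessary]
\label{rem necessary}
In \cite[Theorem 5.1]{NLK}, neither $C_4$ nor the threshold for $\delta$ is listed as depending on $\Phi^*$. The reason is that a term $\epsilon[\Phi,P]$, where $[\cdot,\cdot]$ is the scalar product of $H^2(\Omega)$, is lost there when two variational identities are subtracted. One of the two numbers must depend on $\Phi^*$, as the following example shows.

Take $N=1$, $L=\Delta$ and $\mathbf{n}=1$. Then $\LL=\Delta+\omega^2$, where $\omega^2=\int_{\underline k}^{\overline k}(k^2+2k)\Psi_1^2\,dk>0$. Fix any $\delta\in(0,1)$ and let $\Phi=\Phi^*=V^*=t\cos\omega z$, $t>0$, so that $W^*=0$. If $V^*$ were the minimizer, the first variation of $J_{\delta^2}$ would give $[V^*,P]=0$ for all real $P\in C_0^\infty(\Omega)$. This is false, because
\[
[V^*,P]=t\,(1+\omega^2+\omega^4)\int_\Omega P\cos\omega z\,d\xx.
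\]
Hence $V_{\delta^2}\neq V^*$. By homogeneity, the left side of \eqref{old rate} is a positive multiple of $t$, while the right side equals $C_4\sqrt\delta$. So $C_4$ cannot be independent of $t$.

If the penalty in $J_\epsilon$ is replaced by $\epsilon\|V-\Phi\|_{H^2(\Omega)}^2$, the proof above applies with $\|Z-\Phi\|_{H^2}=\|W^*\|_{H^2}$ in place of $\|Z\|_{H^2}$. For that functional, \eqref{old rate} holds for all $\delta\in(0,1)$ with $C_4$ depending only on \eqref{list}.
\end{remark}

\end{document}
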